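\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Flag}{\mathscr{F}\!\ell}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\text{\'et}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\qlog}{qlog}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ulim}{ulim}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
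\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Rapoport--Zink spaces at infinite level]{A direct approach to Rapoport--Zink spaces at infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Scholze and Weinstein that a Rapoport--Zink space at infinite level is preperfectoid, and is an explicit locally closed subspace of a power of the universal cover. On the way we reprove their classification of $p$-divisible groups over $\OO_C$ and determine the image of the period morphism. The $p$-divisible groups are constructed as ultraproducts of finite flat group schemes, and the quasi-isogenies come from Cartier duality. We use neither the full faithfulness of the Dieudonn\'e functor over semiperfect rings nor the Fargues--Fontaine curve.
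\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main theorem of Scholze and Weinstein's paper \cite{SW} says that a tower of Rapoport--Zink spaces has a perfectoid limit, and describes this limit without reference to deformations. Their proof has three substantial inputs. The first is the full faithfulness of the Dieudonn\'e functor up to isogeny over f-semiperfect rings, which they prove using almost purity. The second is the classification by Fargues and Fontaine of vector bundles on the curve and of $\varphi$-modules over $B_\cris^+$. The third is Fargues's criterion for a rigid-analytic group to come from a $p$-divisible group. In this article we prove the same theorem, in the same generality, without any of the three. We keep the lettering of the theorems of \cite{SW}.

Let $p$ be any prime, $k$ a perfect field of characteristic $p$, and $H$ a $p$-divisible group over $k$ of height $h$ and dimension $d$, with covariant Dieudonn\'e module $M(H)$. The Rapoport--Zink space $\M$ over $W(k)$ classifies pairs $(G,\rho)$, where $G$ is a $p$-divisible group and $\rho\colon H\to G$ is a quasi-isogeny modulo $p$. Over its adic generic fibre $\M_\eta$, let $\M_n$ classify in addition a basis of $G[p^n]$. Let $\M_\infty$ classify a map $\alpha\colon\Z_p^h\to TG$ to the Tate module which is an isomorphism at each point.

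The universal cover $\tilde H=\varprojlim_p H$ lifts canonically to $W(k)$ and carries a quasi-logarithm $\qlog\colon\tilde H_\eta\to M(H)\otimes\mathbf{G}_a$. Since $\rho$ identifies $\tilde H$ with $\tilde G$, a triple $(G,\rho,\alpha)$ gives $h$ sections $s_i=\rho^{-1}\alpha(e_i)$ of $\tilde H_\eta$. Our goal is the following.

\begin{thmd}
The functor $\M_\infty$ is a preperfectoid adic space, and $\M_\infty\sim\varprojlim_n\M_n$. The map $(G,\rho,\alpha)\mapsto(s_1,\dots,s_h)$ identifies it with a locally closed subspace of $(\tilde H_\eta)^h$. For a complete affinoid $(W(k)[1/p],W(k))$-algebra $(R,R^+)$, a tuple in $\tilde H_\eta(R,R^+)^h$ lies in this subspace exactly when:
\begin{enumerate}
\item the quotient $W$ of $M(H)\otimes R$ by the span of the $\qlog(s_i)$ is projective of rank $d$; and
\item at every geometric point $\Spa(C,\OO_C)\to\Spa(R,R^+)$, the $s_i$ give an exact sequence
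\[
0\to\Q_p^h\to\tilde H(\OO_C)\to W\otimes_RC\to 0\ .
\]
\end{enumerate}
\end{thmd}

Here and below, $C$ is a complete algebraically closed extension of $\Q_p$. The difficulty is to produce a deformation $(G,\rho)$ from a tuple over $\OO_C$. The group $G$ is supplied by the next theorem.

\begin{thmb}
The functor $G\mapsto(TG(\OO_C),\Lie G\otimes C)$ is an equivalence from $p$-divisible groups over $\OO_C$ to pairs $(T,W)$, where $T$ is a finite free $\Z_p$-module and $W\subset T\otimes C(-1)$ is a $C$-subspace.
\end{thmb}

To construct $G$, we exponentiate a small ball in $W$ inside a torus, and take its preimages $U_r$ under $p^r$. These groups have smooth formal models, on which the kernels of $p^n\colon U_r\to U_{r-n}$ are finite and flat. As $r$ grows, the coordinate rings of the kernels form a bounded monotone sequence of lattices. This is enough to make their ultraproduct a $p$-divisible group, over an extension of $C$. The Dieudonn\'e--Manin theorem over the residue field then provides a descent datum.

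The quasi-isogeny $\rho$ is the subject of the third theorem. Let $\pi\colon\M_\eta\to\Flag$ be the period morphism to the Grassmannian of $d$-dimensional quotients of $M(H)[1/p]$.

\begin{thmc}
Suppose that $C$ is an extension of $W(k)[1/p]$. Let $x\in\Flag(C,\OO_C)$ be given by $M(H)\otimes C\to W$, and let $V$ be the kernel of the induced map $\tilde H(\OO_C)\to W$. Then $x$ lies in the image of $\pi$ if and only if $\dim_{\Q_p}V=h$. In that case, each $\Z_p$-lattice in $V$ is the Tate module of a deformation of $H$ to $\OO_C$ with period $x$.
\end{thmc}

In \cite{SW} the criterion is that a certain vector bundle of rank $h$ and degree $0$ on the curve be trivial. Its space of sections is $V$, so the two formulations agree by \cite{FF}. We will not need this translation.

For the proof, view a lattice $\Lambda\subset V$ as a map $\Lambda\otimes\Q_p/\Z_p\to H$ over $\OO_C/p$, up to isogeny. Its Cartier dual is a tuple of functions on the universal cover of $H^\vee$. Because these functions satisfy linear relations after taking logarithms, the dual map factors through a group given by Theorem B. Dualizing back yields a map $G\to H$ modulo $p$. A monodromy argument on a disc and a determinant computation show that it is a quasi-isogeny. At no point do we have to realize a given map of Dieudonn\'e modules by a map of groups.

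We add some comments on earlier work. The image of $\pi$ was conjectured by Hartl \cite{Har} and first determined by Faltings \cite{Fal}, using theorems of Breuil and Kisin. Theorems B and D are due to Scholze and Weinstein, and the full faithfulness in Theorem B to Fargues \cite{Far1}. The later account \cite{SW2} goes through Breuil--Kisin--Fargues modules, the curve, and Dieudonn\'e theory over perfectoid rings, for which see also \cite{Lau2} and \cite{ALB}. Gerth \cite{Ger} describes these spaces as moduli of analytic $p$-divisible groups, and appeals to Theorem B for their good reduction.

Several of our steps are borrowed. Lemma \ref{lifting} and the smooth models of the $U_r$ come from \cite{Far1}, and are also used in \cite[\S5.2]{SW}. Extracting a $p$-divisible group from finite flat groups whose discriminants stabilize is an argument of Tate \cite[Proposition 12]{Tate} and Raynaud \cite[\S2.3]{Ray}; the ultraproduct replaces the discreteness of their valuation. That maps of universal covers give maps modulo $p$ up to isogeny is observed in \cite[\S4.1]{CS} and \cite[\S3]{Far2}. The arguments for preperfectoidness and for the inverse limit, and the preliminaries in \S\S3.1--3.2, follow \cite{SW} and are included with proofs. What appears to be new is the construction and descent in \S\S4.3--4.4, and the proof of Theorem C.

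We do not reprove Theorem A of \cite{SW}, the full faithfulness result that is bypassed here, or the applications in that paper to EL structures and duality. Theorem A is also used there to rewrite $\tilde H_\eta(R,R^+)$ in terms of $B_\cris^+$; that rewriting is not part of Theorem D.

Section 2 contains two lemmas on adic spaces. Section 3 recalls the classical facts on $p$-divisible groups that we use, and gives a criterion for a map to be a quasi-isogeny. Theorem B is proved in Section 4, and Theorems C and D in Section 5.

\section{Background on adic spaces}

\subsection{Conventions}

We use adic spaces in the sense of \cite[\S2.1]{SW}. They are sheaves on complete affinoid rings for the topology of rational covers, and the structure presheaf is not assumed to be a sheaf.

If $(R,R^+)$ is a complete affinoid $(\Q_p,\Z_p)$-algebra, then $R^+$ is the filtered union of its open bounded subrings $R_0$. These are $p$-adically complete and flat over $\Z_p$. An $(R,R^+)$-point of the generic fibre $\mathfrak X_\eta$ of a formal scheme is given, locally on $\Spa(R,R^+)$, by an element of $\varinjlim\mathfrak X(R_0)$. All conditions on such points are read locally.

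Let $z\in\Spa(R,R^+)$ have completed residue field $(K,K^+)$. By a \emph{geometric point over} $z$ we mean the map $\Spa(C,\OO_C)\to\Spa(R,R^+)$ given by an extension $C$ of $K$. Its image is the rank one generization of $z$. Every maximal ideal of $R$ is the kernel of such a map $R\to C$.

For a tower $X_n$ with finite transition maps, $X\sim\varprojlim X_n$ means two things: $|X|\to\varprojlim|X_n|$ is a homeomorphism, and $X$ is covered by affinoids on which the functions coming from affinoids of the $X_n$ are dense.

\subsection{Sections of \'etale maps}

\begin{lemma}\label{etale}
Let $Y\to X$ be an \'etale map of adic spaces locally of finite type over $W(k)[1/p]$. Let $\Spa(R,R^+)\to X$ be a map, and $z\in\Spa(R,R^+)$ a point with completed residue field $(K,K^+)$.
\begin{enumerate}
\item A lift to $Y$ of a geometric point over $z$ is defined over a finite extension of $K$.
\item A lift to $Y$ of $\Spa(K,K^+)$ extends to a neighborhood of $z$.
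\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2.8]{Hub} we may assume that $X=\Spa(A,A^+)$ and that $Y$ is open in $\Spa(B,B^+)$, with $B$ finite \'etale over $A$ and $B^+$ integral over $A^+$. This gives (i).

As $U$ runs over the rational neighborhoods of $z$, the ring $\varinjlim\OO^+(U)$ is henselian along $p$ and has completion $K^+$. Hence $\varinjlim\OO(U)$ and $K$ have equivalent categories of finite \'etale algebras \cite[Proposition 5.4.53]{GR}. So the given map $B\to K$ lifts to an $A$-algebra map $B\to\OO(U)$ for some $U$. The resulting map $U\to\Spa(B,B^+)$ sends $z$, and therefore a neighborhood of $z$, into $Y$.
\end{proof}

\subsection{Preperfectoid spaces}

The \emph{strong completion} $\hat A$ of an affinoid algebra $(A,A^+)$ is obtained by completing $A^+$ for the $p$-adic topology and inverting $p$. It is the completion of $A$ for the spectral seminorm, so it is initial among uniform Banach $A$-algebras. An adic space $X$ over $\Q_p$ is \emph{preperfectoid} if, for each perfectoid field $K$ of characteristic $0$, the space $X\times_{\Q_p}K$ is covered by affinoids with perfectoid strong completion.

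\begin{lemma}\label{locclosed}
A locally closed subspace of a preperfectoid space is preperfectoid.
\end{lemma}

\begin{proof}
Suppose that $\hat A$ is perfectoid. Its rational localizations are perfectoid \cite[Theorem 6.3]{Sch}. By the universal property, they are the strong completions of the corresponding localizations of $A$. This handles open subspaces.

Let $I\subset A$ be a closed ideal. For a finite set $\Sigma\subset I$, let $A_\Sigma$ be the localization of $\hat A$ defined by $|f|\le1$ for $f\in\Sigma$. Let $B$ be obtained from $\varinjlim A_\Sigma^\circ$ by completing $p$-adically and inverting $p$. It is a completed filtered colimit of perfectoid algebras, hence perfectoid. Each $f\in I$ vanishes in $B$, because all $p^{-n}f$ lie in $B^\circ$. A map from $A/I$ to a uniform Banach algebra $R$ extends uniquely to each $A_\Sigma$ and sends $A_\Sigma^\circ$ into $R^\circ$, so it extends uniquely to $B$. Thus $B$ is the strong completion of $A/I$.
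\end{proof}

\section{Preliminaries on $p$-divisible groups}

In this section $R$ is a $p$-adically complete flat $\Z_p$-algebra. For $G$ over $R$ we put $G(R)=\varprojlim G(R/p^n)$.

\subsection{The universal cover}

A section of $\tilde G$ is a sequence $x=(x_0,x_1,\dots)$ in $G$ with $px_{n+1}=x_n$, and $TG\subset\tilde G$ is defined by $x_0=0$. Over a ring $S$ in which $p$ is nilpotent, $TG$ is an affine scheme, $\tilde G\to G$ is an fpqc $TG$-torsor, and
\[
\tilde G(S)=TG(S)[1/p]=\Hom_S(\Q_p/\Z_p,G)[1/p]\ .
\]
We call elements of $\Hom(G,G')[1/p]$ \emph{quasi-homomorphisms}. By Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{Katz}, they lift uniquely along nilpotent thickenings of such rings $S$. Hence $\tilde G(R)=\tilde G(R/p)$. This formula defines $\tilde G(R)$ when $G$ is only given modulo $p$.

\begin{lemma}\label{ball}
If $D$ is connected of dimension $c$ over the perfect field $k$, then over $W(k)$ we have $\tilde D\cong\Spf W(k)\ps{X_1^{1/p^\infty},\dots,X_c^{1/p^\infty}}$, with zero section $X=0$.
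\end{lemma}

\begin{proof}
Frobenius $F$ divides $p$, and $p$ divides a power of $F$ since $D$ is connected. So over $k$ we have $\tilde D=\varprojlim_FD^{(p^{-n})}$. In coordinates on the formal Lie group $D$, this sends $S$ to $(\varprojlim_{x\mapsto x^p}\mathrm{Nil}(S))^c$. The latter set is the same for $S$ and $S/p$ whenever $p$ is nilpotent in $S$.
\end{proof}

\subsection{The logarithm and the quasi-logarithm}

We use the following facts from \cite{Mes} and \cite{BBM}.

For $G$ over $R$, the logarithm is an isomorphism from $\ker(G(R)\to G(R/p^2))$ to $p^2\Lie G$, with inverse $\exp$. It extends uniquely to a homomorphism $\log\colon G(R)\to\Lie G[1/p]$, whose kernel is the torsion subgroup. For $x\in\tilde G(R)$ put $\log x=\log x_0$; this vanishes exactly on $TG(R)[1/p]$. Since $G(\OO_C)$ is $p$-divisible, for $R=\OO_C$ we get an exact sequence
\begin{equation}\label{logseq}
0\to TG(\OO_C)[1/p]\to\tilde G(\OO_C)\to\Lie G\otimes C\to0\ .
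\end{equation}

For $G$ over $R/p$, let $M(G)$ be the value on $R$ of the covariant Dieudonn\'e crystal. It is finite projective, of rank equal to the height. It is functorial in $G$ and commutes with base change in $R$, and $M(f^\vee)$ is the transpose of $M(f)$. For $G$ over $R$, with universal vector extension $EG$, we have $M(G)=\Lie EG$. The kernel of the surjection $M(G)\to\Lie G$ is the \emph{Hodge filtration}.

If $G$ and $G'$ are defined over $R$, a homomorphism $f\colon G\to G'$ modulo $p^2$ induces $E(f)\colon EG\to EG'$ over $R$, lying over $f$ modulo $p^2$ and with derivative $M(f)$. By the Grothendieck--Messing theorem, $f$ lifts to $R$ if $M(f)$ respects the Hodge filtrations.

Given $x\in\tilde G(R)$, lift each $x_n$ to $y_n\in EG(R)$, and define
\[
\qlog(x)=\log_{EG}\big(\lim_np^ny_n\big)\in M(G)[1/p]\ .
\]
Multiplication by $p^n$ tends uniformly to zero on the kernel of $EG(R)\to G(R/p^2)$. So the limit exists, and depends only on the images of the $y_n$ in $G(R/p^2)$. Applying $E(f)$, we find that
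\begin{equation}\label{natural}
\qlog(f(x))=M(f)\qlog(x)
\end{equation}
for every quasi-homomorphism $f$ modulo $p$. By construction, $\qlog(x)$ maps to $\log x$ in $\Lie G[1/p]$.

For $G=\Q_p/\Z_p$ we have $EG=(\mathbf{G}_a\oplus\Q_p)/\Z_p$, and the quasi-logarithm of the identity map is a generator $1$ of $M(G)$. Hence in general $\qlog(x)=M(x)(1)$, with $x$ viewed as a quasi-homomorphism $\Q_p/\Z_p\to G$ modulo $p$. In particular $\qlog$ depends only on $G$ modulo $p$.

\subsection{A criterion for quasi-isogenies}

The next proof is an instance of Dwork's trick of iterating Frobenius.

\begin{lemma}\label{isogeny}
Let $f\colon G\to G'$ be a quasi-homomorphism over $\OO_C/p$ between $p$-divisible groups of the same dimension $d$. If $M(f)\colon M(G)[1/p]\to M(G')[1/p]$ is bijective, then $f$ is a quasi-isogeny.
\end{lemma}

\begin{proof}
We may assume that $f$ is a homomorphism. Let $\kappa$ be the residue field of $\OO_C$. Recall that $A_\cris$ is obtained from $W(\OO_C^\flat)$ by adjoining all $[p^\flat]^m/m!$ and completing $p$-adically. It is a local ring, flat over $\Z_p$, with a Frobenius $\varphi$ and with divided power maps to $\OO_C$ and to $W(\kappa)$.

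Evaluate the contravariant crystals of $G$ and $G'$ on $A_\cris\to\OO_C/p$, and choose bases. Frobenius is divisible by $p$ on the preimage of the rank $d$ summand $\omega_G$, by \cite[Lemma A.2]{Kis} or \cite[Proposition 3.17]{Lau1}. So its determinant is $p^du$ for some $u$. Classical Dieudonn\'e theory shows that $u$ becomes a unit in $W(\kappa)$, so $u$ is a unit. The same holds for $G'$. Therefore the determinant $\delta\in A_\cris$ of $f$ satisfies $\varphi(\delta)\in A_\cris^\times\,\delta$. Also $\delta\ne0$, as its image in $\OO_C$ is $\det M(f)$.

Suppose that $\delta$ maps to zero in $W(\kappa)$. Modulo any $p^n$, it is then a finite linear combination of elements $[a]$ with $|a|<1$ and $[p^\flat]^m/m!$ with $m\ge1$. Each of these tends to zero under iteration of $\varphi$. Thus $\varphi^N(\delta)\to0$. As $\varphi^N(\delta)$ is a unit multiple of $\delta$, we get $\delta=0$, a contradiction. Hence $f_\kappa$ is an isogeny.

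We have $\kappa=\varinjlim_{\epsilon\to0}\OO_C/p^\epsilon$. So for small $\epsilon>0$, the kernel of $f_\kappa$ spreads out to a finite flat subgroup $\Gamma\subset G$ over $\OO_C/p^\epsilon$ which is killed by $f$. The map $G/\Gamma\to G'$ is an isomorphism over $\kappa$, hence over $\OO_C/p^\epsilon$ by Nakayama's lemma. By rigidity, $f$ is a quasi-isogeny over $\OO_C/p$.
\end{proof}

\section{$p$-divisible groups over $\OO_C$}

Fix a trivialization of $\Z_p(1)$ over $C$. For a finite free $\Z_p$-module $T$, put $\mu_T=T\otimes\mu_{p^\infty}$. Its Tate module is $T$, and $M(\mu_T)=\Lie\mu_T=T\otimes\OO_C$.

Let $G$ be a $p$-divisible group over $\OO_C$, and $T=TG(\OO_C)$. The Cartier dual of the evaluation map $TG^\vee(\OO_C)\otimes\Q_p/\Z_p\to G^\vee$ is a homomorphism
\[
j\colon G\to\mu_T\ .
\]
It is the unique one inducing the identity on Tate modules. In particular, $G[p^n]\to\mu_T[p^n]$ is an isomorphism over $C$. The map $\Lie G\otimes C\to T\otimes C$ in Theorem B is $\Lie j$.

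\subsection{A monodromy lemma}

\begin{lemma}\label{monodromy}
Let $D$ be a $p$-divisible group over $\OO_C/p$, and $f\colon G\to D$ a quasi-homomorphism modulo $p$ which is injective on $T\subset\tilde G(\OO_C)$. Let $v\in\Lie G\otimes C$. Suppose that $f$ maps
\[
\{x\in\tilde G(\OO_C):\log x\in Cv\}
\]
into a finite-dimensional $\Q_p$-subspace $V\subset\tilde D(\OO_C)$. Then $v=0$.
\end{lemma}

\begin{proof}
After scaling, $f$ is a homomorphism and $v\in p^2\Lie G$. The $\Z_p$-module $N=V\cap TD(\OO_C/p)$ contains no $\Q_p$-line, since $TD(\OO_C/p)$ is $p$-adically separated. So $N$ is finitely generated.

Let $A=\OO_C\langle a\rangle$, a normal domain, and let $\bar A$ be its integral closure in an algebraic closure of its fraction field. Put $x_0=\exp(av)\in G(A)$. The fibre $Y_n$ of $p^n\colon G\to G$ over $x_0$ is a $G[p^n]$-torsor, hence a finite flat $A$-scheme. Choose compatible points $x_n\in Y_n(\bar A)$. Since $x_0\equiv0$ modulo $p$, they define an element of $TG(\bar A/p)$. Let $y=(y_n)\in TD(\bar A/p)$ be its image under $f$. An $\OO_C$-algebra map $z\colon\bar A\to\OO_C$ gives $x(z)\in\tilde G(\OO_C)$ with logarithm $z(a)v$. Therefore $y(z)=f(x(z))$ lies in $N$.

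We claim that $y(z)$ is independent of $z$. The point $y_n(z)\in D[p^n](\OO_C/p)$ depends only on the class of $y(z)$ in the finite group $N/p^nN$. Let $b\in\bar A$ lift a coordinate of $y_n$. Then $z(b)$ takes only finitely many values modulo $p$. Now $A[1/p][b]$ is an affinoid algebra and a domain, and by lying over, each of its $C$-points comes from some $z$. Its maximal spectrum is therefore covered by finitely many disjoint affinoids $\{|b-c|\le|p|\}$. By connectedness only one of them is nonempty. This proves the claim.

Let $\gamma\in\Aut(\bar A/A)$. As $\bar A$ is a domain, $G[p^n](\bar A)=G[p^n](\OO_C)$, so the differences $\gamma x_n-x_n$ form an element $t\in T$. For any $z$ we have $x(z\circ\gamma)=x(z)+t$. The claim gives $f(t)=0$, so $t=0$. Hence all $x_n$ lie in $G(A)$. Differentiating $p^nx_n=x_0$ at $a=0$ gives $v\in p^n\Lie G$ for all $n$, so $v=0$.
\end{proof}

\begin{cor}\label{HT}
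The map $\Lie j\colon\Lie G\otimes C\to T\otimes C$ is injective. Moreover, $\qlog(T)$ spans the Hodge filtration of $M(G)\otimes C$.
\end{cor}

\begin{proof}
If $v$ lies in the kernel, then Lemma \ref{monodromy} applies with $f=j$ and $V=T[1/p]$, by \eqref{logseq} for $\mu_T$. So $v=0$.

The map $\qlog\colon T\otimes C\to M(G)\otimes C$ lands in the Hodge filtration, because $\log$ kills $T$. It is induced by the evaluation map $T\otimes\Q_p/\Z_p\to G$, so it is the transpose of $M(j)$ for $G^\vee$. By the first part its rank is $\dim G^\vee$, which is the rank of the Hodge filtration.
\end{proof}

We write $W\subset T\otimes C$ for the image of $\Lie G\otimes C$, and call $(T,W)$ the \emph{pair} of $G$.

\subsection{Construction of homomorphisms}

\begin{lemma}\label{lifting}
Let $R$ be a $p$-adically complete flat $\OO_C$-algebra which is integrally closed in $R[1/p]$. Then $j$ maps $G(R)$ bijectively onto
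\[
\{x\in\mu_T(R):\log x\in W\otimes_CR[1/p]\}\ .
\]
\end{lemma}

\begin{proof}
If $j(y)=0$, then $\log y=0$ by Corollary \ref{HT}, so $y$ is torsion. As $j$ is injective on $G[p^n](R)\subset G[p^n](R[1/p])$, we get $y=0$.

Let $x$ lie in the displayed set. For large $n$ we have $p^nx=j(y)$, where $y=\exp_G(p^n\log x)$. The map $j$ sends the fibre of $p^n$ over $y$ to the fibre of $p^n$ over $p^nx$. These are torsors under $G[p^n]$ and $\mu_T[p^n]$, so the map is an isomorphism over $R[1/p]$. Thus $x$ comes from an $R[1/p]$-point of the first fibre. That fibre is finite over $R$, so the point is defined over $R$.
\end{proof}

\begin{prop}\label{factor}
\begin{enumerate}
\item Let $D$ be a $p$-divisible group over $\OO_C$, and $\sigma\colon D\to\mu_T$ a homomorphism such that $\Lie\sigma$ has image in $W$. Then $\sigma=jg$ for a homomorphism $g\colon D\to G$.
\item Let $C$ be an extension of $W(k)[1/p]$, and $D$ a $p$-divisible group over $k$. Let $\sigma\colon D\to\mu_T$ be a quasi-homomorphism over $\OO_C/p$ such that $M(\sigma)$ has image in $W$. Then $\sigma=jg$ for a quasi-homomorphism $g\colon D\to G$ over $\OO_C/p$.
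\end{enumerate}
\end{prop}

\begin{proof}
In (ii) we may assume that $k$ is algebraically closed and that $\sigma$ is a homomorphism. In both cases $D$ is then the product of a connected group and copies of $\Q_p/\Z_p$. (In (i), a section of the surjection $TD(\OO_C)\to TD^{\et}(\OO_C)$ gives the splitting.) If $D=\Q_p/\Z_p$, then $\sigma$ is an element of $T$ in case (i), and there is nothing to prove. In case (ii) it is an element of $\tilde\mu_T(\OO_C)$ with logarithm in $W$, and Lemma \ref{lifting} lifts it to $\tilde G(\OO_C)$.

So let $D$ be connected. Put $Y=D$ in case (i) and $Y=\tilde D_{\OO_C}$ in case (ii). Then $Y=\Spf B$, where $B$ is $\OO_C\ps{X}$ or $\OO_C\ps{X^{1/p^\infty}}$ in finitely many variables $X$. We have a homomorphism $\tau\colon Y\to\mu_T$ over $\OO_C$, namely $\sigma$ in case (i) and $y\mapsto\sigma(y)_0$ in case (ii). By the hypothesis and \eqref{natural}, $\log\tau(y)$ lies in $W\otimes_CR[1/p]$ for every $p$-adically complete flat $\OO_C$-algebra $R$ and every $y\in Y(R)$.

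For $\delta\in p^{\Q}$ with $\delta<1$, let $B_\delta$ be the ring of series $\sum a_iX^i$, with the same exponents as in $B$ and with $a_i\in C$, such that $|a_i|\delta^{|i|}$ is at most $1$ and tends to $0$. After rescaling $X$, this is the $p$-adic completion of $\OO_C[X]$ or of $\OO_C[X^{1/p^\infty}]$. So $B_\delta$ is integrally closed in $B_\delta[1/p]$, and $\Spec B_\delta/p$ is connected. Comparing coefficients gives $B=\bigcap_\delta B_\delta$.

Lemma \ref{lifting} lifts $\tau\in\mu_T(B_\delta)$ uniquely to $G(B_\delta)$. By uniqueness, the lifts are compatible as $\delta$ varies and vanish at $X=0$. By connectedness, they lie in the formal Lie group $G^0$. Their coordinates are thus series in $\bigcap B_\delta=B$ without constant term, and such series are topologically nilpotent in $B$. We obtain a morphism $\tau'\colon Y\to G^0$ with $j\tau'=\tau$. The same uniqueness, applied on $Y\times Y$, shows that $\tau'$ is a homomorphism. This proves (i).

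For (ii), reduce modulo $p$. The scheme $TD\subset\tilde D$ is affine, so $\tau'$ maps it into $G[p^n]$ for some $n$. Hence $p^n\tau'$ factors through a homomorphism $g'$ from $D=\tilde D/TD$ to $G$. It satisfies $jg'=p^n\sigma$, and we take $g=p^{-n}g'$.
\end{proof}

\begin{cor}\label{ff}
The functor in Theorem B is fully faithful.
\end{cor}

\begin{proof}
It is faithful because each $G[p^n]$ is flat. Given a map from the pair $(T_1,W_1)$ of $G_1$ to $(T,W)$, apply Proposition \ref{factor} (i) to $G_1\to\mu_{T_1}\to\mu_T$.
\end{proof}

\subsection{Construction of $p$-divisible groups}

We use the finiteness theorem of Grauert and Remmert \cite[\S6.4]{BGR}. For a reduced affinoid $C$-algebra $A$, the ring $A^\circ$ is topologically of finite presentation over $\OO_C$ and has reduced special fibre. A finite map $A\to B$ of such algebras induces a finite map $A^\circ\to B^\circ$. It follows that $(A\hat\otimes B)^\circ=A^\circ\hat\otimes B^\circ$, since the right side is flat with reduced special fibre. Below, a \emph{lattice} in a $C$-vector space is a finite free $\OO_C$-submodule which spans it.

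\begin{prop}\label{existence}
Let $T$ be a free $\Z_p$-module of rank $h$, and $W\subset T\otimes C$ a subspace. For some complete algebraically closed extension $C'$ of $C$, there is a $p$-divisible group over $\OO_{C'}$ with pair $(T,W\otimes_CC')$.
\end{prop}

\begin{proof}
\emph{Finite flat groups.} Put $L=W\cap(T\otimes\OO_C)$. We work in the analytic torus $T\otimes\mathbf{G}_m$, written additively. Let $U_0$ be the image of the closed polydisc $p^2L$ under $\exp$, and let $U_r$ be the preimage of $U_0$ under $p^r$. Being finite \'etale over $U_0$, it is a reduced affinoid group, with Lie algebra $W$. Write $\iota\colon U_r\to U_{r+1}$ for the inclusion, and $q\colon U_{r+1}\to U_r$ for multiplication by $p$. These maps commute, and $\iota q=p$.

The formal scheme $\UU_r=\Spf\OO(U_r)^\circ$ is a flat group with reduced special fibre, so it is smooth. The maps $\iota$ and $q$ extend to these models. The coordinates of the torus have absolute value $1$ on $U_r$, so $\UU_r$ also maps to the formal torus over $\OO_C$. The Lie algebras $L_r=\Lie\UU_r$ are therefore lattices in $W$ with
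\begin{equation}\label{lattice1}
p^2L=L_0\subset L_1\subset\dots\subset L\ .
\end{equation}

The map $q\colon\UU_{r+1}\to\UU_r$ is finite and injective on functions, hence surjective. On special fibres it is a surjection of smooth groups, hence flat. By the fibrewise criterion it is finite locally free. So for $r\ge n$,
\[
\Gamma_{r,n}=\ker(q^n\colon\UU_r\to\UU_{r-n})
\]
is a finite flat group scheme of order $p^{nh}$. The maps $\Gamma_{r,n}\xrightarrow{\iota}\Gamma_{r+1,n}\to\mu_T[p^n]$ are isomorphisms over $C$. They give a second chain of lattices
\begin{equation}\label{lattice2}
\OO(\Gamma_{n,n})\supset\OO(\Gamma_{n+1,n})\supset\dots\supset\OO(\mu_T[p^n])\ .
\end{equation}
Writing $\omega$ for the cotangent module at the identity, we have
\begin{align}
\Gamma_{r,n}&=\ker(q^n\colon\Gamma_{r,n+1}\to\Gamma_{r-n,1})\ ,\label{kernel}\\
\omega_{\Gamma_{r,n}}&=\coker(p^n\colon L_{r-n}^\vee\to L_r^\vee)\ .\label{omega}
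\end{align}

\emph{Ultraproducts.} Fix a nonprincipal ultrafilter on the set of indices $r$, and let $P=\prod_r\OO_C$. The limit of $|a_r|$ along the ultrafilter is a multiplicative seminorm on $P$. It is induced by a map $P\to\OO_{C'}$, for a complete algebraically closed extension $C'$ of $C$. For a sequence of $\OO_C$-modules put
\[
\ulim N_r=\Big(\prod_rN_r\Big)\otimes_P\OO_{C'}\ .
\]
This functor is right exact and ignores finitely many terms. On free modules of a fixed finite rank, it simply applies $P\to\OO_{C'}$ to sequences of matrices. So on these it preserves ranks, duals and tensor products. Applied to coordinate rings, it takes finite flat group schemes of a fixed order to finite flat group schemes of that order. By right exactness it preserves closed immersions, the kernels \eqref{kernel}, and cotangent modules.

Suppose that $N_r$ is a monotone sequence of lattices lying between two fixed lattices. Then $\ulim N_r$ is a lattice between their scalar extensions. The volumes of the $N_r$ converge to a nonzero real number, so the determinant of the inclusion between $N_r$ and $N_{r+1}$ has absolute value tending to $1$. These inclusions therefore become an isomorphism under $\ulim$. By \eqref{lattice1} and \eqref{lattice2}, this shows that $\ulim$ turns $\iota$ into an isomorphism, both on the $L_r$ and on the $\Gamma_{r,n}$.

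\emph{The limit group.} Put $G_n=\ulim\Gamma_{r,n}$, a closed subgroup of $G_{n+1}$ of order $p^{nh}$. Multiplication by $p^n$ on $\Gamma_{r,n+1}$ is the composite
\[
\Gamma_{r,n+1}\xrightarrow{q^n}\Gamma_{r-n,1}\xrightarrow{\iota^n}\Gamma_{r,1}\subset\Gamma_{r,n+1}\ ,
\]
and $\iota^n$ becomes invertible in the limit. So \eqref{kernel} gives $G_n=G_{n+1}[p^n]$. This says that the $G_n$ form a $p$-divisible group $G$ over $\OO_{C'}$. By \eqref{lattice2}, it has a map to $\mu_T$ which is an isomorphism on Tate modules. Thus $TG(\OO_{C'})=T$, and this map is $j$.

Let $L_\infty=\ulim L_r$, a lattice in $W\otimes_CC'$. By \eqref{omega}, $\omega_{G_n}=L_\infty^\vee/p^n$. These identifications are compatible with varying $n$ and with the maps from $\omega_{\mu_T}=T^\vee\otimes\OO_{C'}$. Hence $\omega_G=\varprojlim\omega_{G_n}=L_\infty^\vee$, and $\Lie j$ is the inclusion of $L_\infty$ in $T\otimes\OO_{C'}$.
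\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem B]
By Corollary \ref{ff}, it remains to descend the group $G$ of Proposition \ref{existence} to $\OO_C$.

Since $C$ is algebraically closed, the tensor product norm on $C'\otimes_CC'$ is multiplicative, by \cite[Corollaire 3.14]{Poi}; a short proof is in \cite{BY}. So this ring embeds isometrically into a complete algebraically closed field $C''$. Let
\[
S=\OO_{C'}\otimes_{\OO_C}\OO_{C'}\subset S[1/p]=C'\otimes_CC'\ .
\]
Every element of $S[1/p]$ of norm less than $1$ lies in $S$. Indeed, it is a sum of tensors $a\otimes b$ with $|a||b|<1$, and since $|C^\times|$ is dense we can rescale so that $|a|,|b|\le1$.

Let $G_1$ and $G_2$ be the two pullbacks of $G$ to $S$. Over $S[1/p]$, the map $j$ identifies both $G_i[p^n]$ with $\mu_T[p^n]$. This gives isomorphisms $u_n\colon G_1[p^n]\to G_2[p^n]$ over $S[1/p]$. In $S$-bases of the coordinate rings, $u_n$ is a matrix over $S[1/p]$. We claim that its entries lie in $S$.

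Over $\OO_{C''}$ both groups have the pair $(T,W\otimes_CC'')$. By Corollary \ref{ff}, the $u_n$ extend to an isomorphism $u$ over $\OO_{C''}$. So the entries have norm at most $1$.

Let $\kappa'$ and $\kappa''$ be the residue fields of $C'$ and $C''$, and let $\bar S\subset\kappa''$ be the image of $S$. The two maps $\kappa'\to\bar S$ agree on $\bar\F_p$. By the Dieudonn\'e--Manin theorem, $G_{\kappa'}$ is isogenous to the base change of a group $D$ over $\bar\F_p$, and every quasi-endomorphism of $D_{\kappa''}$ is defined over $\bar\F_p$. Hence some multiple $p^mu_{\kappa''}$ comes from a homomorphism $G_1\to G_2$ over $\bar S$. This homomorphism kills $G_1[p^m]$, as can be checked over $\kappa''$ by flatness. Dividing by $p^m$ shows that $u_{\kappa''}$ is itself defined over $\bar S$. So each matrix entry differs from an element of $S$ by an element of $S[1/p]$ of norm less than $1$. The claim follows.

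By symmetry the $u_n$ are isomorphisms over $S$. They satisfy the cocycle condition and commute with $j$ and with the inclusions $G[p^n]\subset G[p^{n+1}]$, because all this holds after inverting $p$. Faithfully flat descent along $\OO_C\to\OO_{C'}$ gives a $p$-divisible group over $\OO_C$ with pair $(T,W)$.
\end{proof}

\section{Rapoport--Zink spaces}

We return to the group $H$ over $k$. As in \cite[\S6.1]{SW}, we start from three results of Rapoport and Zink \cite[2.16, 2.32, 5.17]{RZ}. The functor $\M$ is a formal scheme, locally formally of finite type over $W(k)$. The irreducible components of its reduced subscheme are proper over $k$. The period morphism $\pi$, which sends $(G,\rho)$ to the quotient $M(H)\otimes R\to\Lie G\otimes R$, is \'etale.

\subsection{Which points are periods}

\begin{proof}[Proof of Theorem C]
If $x$ is the period of $(G,\rho)$, then $\rho$ identifies $V$ with $TG(\OO_C)[1/p]$ by \eqref{logseq}. So $\dim V=h$.

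Conversely, let $\dim V=h$, and let $\Lambda\subset V$ be a $\Z_p$-lattice. The inclusion $\Lambda\subset\tilde H(\OO_C)$ is a quasi-homomorphism
\[
s\colon\Lambda\otimes\Q_p/\Z_p\to H
\]
over $\OO_C/p$. The image of $M(s)$ is the span of $\qlog(\Lambda)$. It lies in $\ker(M(H)\otimes C\to W)$, so its dimension $c$ satisfies $c\le h-d$.

Put $T=\Hom(\Lambda,\Z_p)$, and consider the dual map $s^\vee\colon H^\vee\to\mu_T$. The image $W'\subset T\otimes C$ of $M(s^\vee)$ also has dimension $c$. Let $G'$ be the $p$-divisible group over $\OO_C$ with pair $(T,W')$. By Proposition \ref{factor} (ii), $s^\vee=jg$ for a quasi-homomorphism $g\colon H^\vee\to G'$ modulo $p$. Set $G=G'^\vee$ and $f=g^\vee$. Then $G$ has dimension $h-c$, and $s$ factors as
\[
\Lambda\otimes\Q_p/\Z_p\xrightarrow{j^\vee}G\xrightarrow{f}H\ .
\]
The map $j^\vee$ is defined over $\OO_C$ and is an isomorphism on Tate modules. So $f$ maps $TG(\OO_C)$ bijectively onto $\Lambda$.

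By Corollary \ref{HT} and \eqref{natural}, $M(f)$ maps the Hodge filtration of $M(G)\otimes C$ onto the span of $\qlog(\Lambda)$. In particular it induces a map
\[
\lambda\colon\Lie G\otimes C\to W\ ,
\]
and for $y\in\tilde G(\OO_C)$ the image of $f(y)$ in $W$ is $\lambda(\log y)$. If $\lambda(v)=0$, then $f(y)\in V$ whenever $\log y\in Cv$. Lemma \ref{monodromy} gives $v=0$. So $\lambda$ is injective, and $h-c\le d$.

It follows that $c=h-d$. Thus $\lambda$ is bijective, and $M(f)$ maps the Hodge filtration isomorphically onto $\ker(M(H)\otimes C\to W)$. So $M(f)$ is bijective and $\dim G=d$. By Lemma \ref{isogeny}, $f$ is a quasi-isogeny. The deformation $(G,f^{-1})$ has period $x$ and Tate module $\Lambda$.
\end{proof}

\subsection{The space at infinite level}

Locally on $\Spa(R,R^+)$, a point of $\M_\infty$ is a deformation $(G,\rho)$ over some $R_0$ together with $\alpha\colon\Z_p^h\to TG(R_0)$. The condition on $\alpha$ says that it trivializes the finite \'etale group $G[p]_R$, or equivalently every $G[p^n]_R$.

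Let $Z\subset(\tilde H_\eta)^h$ be defined by condition (i) of Theorem D. This condition says that the minors of size $h-d+1$ of the matrix $(\qlog s_i)$ vanish, and that those of size $h-d$ generate the unit ideal. So $Z$ is locally closed. The quotient $W$ defines a map $Z\to\Flag$.

\begin{lemma}\label{mono}
The map $\M_\infty\to(\tilde H_\eta)^h$ is a monomorphism. It factors through $Z$, compatibly with the maps to $\Flag$, and the tuples in its image satisfy condition \textup{(ii)}.
\end{lemma}

\begin{proof}
Given $(G,\rho,\alpha)$, the elements $\qlog(s_i)$ lie in the finite projective module $\ker(M(H)\otimes R\to\Lie G\otimes R)$. By Corollary \ref{HT} they generate it modulo every maximal ideal, so they generate it. Hence (i) holds with $W=\Lie G\otimes R$, and (ii) is \eqref{logseq}.

Suppose that $(G,\rho,\alpha)$ and $(G',\rho',\alpha')$ over $R_0$ give the same tuple. Choose $n$ such that $p^n\rho'\rho^{-1}$ is a homomorphism modulo $p^2$. By what we just saw, it respects the Hodge filtrations after inverting $p$. It does so integrally as well, because $\Lie G'$ has no $p$-torsion. So it lifts to $u\colon G\to G'$ over $R_0$. We have $u\alpha=p^n\alpha'$, as both sides agree in $\tilde G'(R_0)=\tilde G'(R_0/p)$. Hence $u$ kills $G[p^n]$ over $R$, and by flatness over $R_0$. Therefore $\rho'\rho^{-1}$ lifts to a homomorphism carrying $\alpha$ to $\alpha'$. By symmetry it is an isomorphism.
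\end{proof}

\begin{prop}\label{spread}
Let $s\in Z(R,R^+)$ and $z\in\Spa(R,R^+)$. If $s$ lifts to $\M_\infty$ at some geometric point over $z$, then it lifts to $\M_\infty$ on a neighborhood of $z$.
\end{prop}

\begin{proof}
Let $(K,K^+)$ be the completed residue field of $z$, and let $m\in\M(\OO_C)$ underlie the given lift. By Lemma \ref{mono}, its period is the point of $\Flag$ defined by $s$. By Lemma \ref{etale} (i), $m$ is defined over $\OO_L$ for a finite Galois extension $L$ of $K$. So is the level structure, since it is given by $s$. The resulting point of $\M_\infty(L,\OO_L)$ is determined by $s$, so it is fixed by $\Gal(L/K)$. Thus $m\in\M(\OO_K)$.

The ring $K^+$ is the preimage in $\OO_K$ of a valuation ring $\kappa^+$ of the residue field $\kappa$. By properness, the reduction $\Spec\kappa\to\M$ of $m$ extends to $\Spec\kappa^+$. Choose an open $\Spf A\subset\M$ containing the image of the closed point. Then $m$ is a map $A\to\OO_K$ whose reduction lands in $\kappa^+$. Hence $m\in\M(K^+)$.

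By Lemma \ref{etale} (ii), after shrinking around $z$ we can extend $m$ to a deformation $(G,\rho)$ over some $R_0$ whose period is the quotient $W$ defined by $s$. The sections $\rho(s_i)\in\tilde G(R_0)$ then have logarithm zero. So $p^n\rho(s_i)\in TG(R_0)$ for some $n$.

We have $\rho(s_i)\in TG(R_0)$ exactly when $p^n\rho(s_i)$ maps to zero in $G[p^n](R)$. As $G[p^n]_R$ is finite \'etale, this condition is open and closed. It holds at $z$, so we may assume that it holds everywhere. For the same reason, we may shrink again so that the $\rho(s_i)$ give a basis of $G[p]_R$. They then define the required $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem D]
\emph{The description of $\M_\infty$.} Given $s\in Z(R,R^+)$, let $U\subset\Spa(R,R^+)$ be the set of $z$ such that $s$ lifts to $\M_\infty$ at a geometric point over $z$. By Proposition \ref{spread}, $U$ is open and $s$ lifts locally on $U$. The local lifts are unique by Lemma \ref{mono}, so they glue. Conversely, any map to $\Spa(R,R^+)$ along which $s$ lifts has image in $U$. Thus $\M_\infty\times_Z\Spa(R,R^+)=U$. This shows that $\M_\infty$ is open in $Z$, so it is an adic space, locally closed in $(\tilde H_\eta)^h$.

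Its points satisfy (i) and (ii) by Lemma \ref{mono}. If $s$ satisfies (i) and (ii), then Theorem C, applied to $\Lambda=\bigoplus\Z_ps_i$, lifts $s$ at every geometric point. So $U=\Spa(R,R^+)$, and $s\in\M_\infty(R,R^+)$.

\emph{Preperfectoidness.} By Lemma \ref{locclosed}, it suffices to treat $\tilde D_\eta$ for $D=H^h$. As $k$ is perfect, $D=D^0\times D^{\et}$. The universal cover of $D^{\et}$ is the union of the open and closed subschemes $p^{-m}TD^{\et}$. Each of them is the spectrum of an ind-\'etale, hence perfect, $k$-algebra $P$. By Lemma \ref{ball}, $\tilde D$ is covered by the formal schemes $\Spf W(P)\ps{X^{1/p^\infty}}$.

Let $K$ be a perfectoid field of characteristic $0$. After base change from $\Q_p$ to $K$, the generic fibre of such a formal scheme is covered by the affinoids $\{|X_i|\le|\varpi|\}$. Here $\varpi\in K$ satisfies $0<|\varpi|<1$ and has compatible $p$-power roots. Comparing maps to uniform Banach algebras shows that the strong completion of this affinoid is
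\[
(W(P)\hat\otimes_{\Z_p}\OO_K)\big\langle(X/\varpi)^{1/p^\infty}\big\rangle[1/p]\ .
\]
It is perfectoid, since modulo $p$ the integral subring is the tensor product of $\OO_K/p$ with a perfect $\F_p$-algebra.

\emph{The inverse limit.} Work over an open $\Spa(R,R^+)\subset\M_\eta$ on which the universal group $G$ is defined over some $R_0$. Let $B_n$ be the coordinate ring of $G[p^n]^h$, and $B$ the $p$-adic completion of $\varinjlim B_n$. The generic fibres of $G[p^n]^h$ and $(TG)^h$ over $\Spa(R,R^+)$ are the adic spectra of $B_n[1/p]$ and $B[1/p]$, taken with the integral closures of $R^+B_n$ and $R^+B$.

The ring $\varinjlim B_n[1/p]$ is dense in $B[1/p]$. A valuation on it which is bounded by $1$ on $\varinjlim B_n$ is continuous exactly when the powers of $|p|$ are cofinal, and this can be tested on each $B_n[1/p]$. So a point of the limit spectrum is the same as a compatible system of points. By density, every rational subset comes from a finite level. Finally, $\M_\infty$ and all $\M_n$ are cut out of these spectra by a single idempotent of $B_1[1/p]$, the one defining $\M_1$. Hence $\M_\infty\sim\varprojlim\M_n$.
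\end{proof}

\begin{rmk}
Theorem D does not depend on the descent in \S4.4. Condition (ii) holds at all geometric points, so in the proof of Theorem C one may replace $C$ by the field $C'$ of Proposition \ref{existence}. With \S4.4, the proof gives slightly more: it suffices to check (ii) at one geometric point over each point, and exactness on the right is automatic.
\end{rmk}

\end{document}
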